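\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\centerline{\large\bf Inertial Manifolds for Parabolic Systems on the Circle:}

\centerline{\large\bf the Role of Equal Diffusion Coefficients}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent \textit{Abstract.} We prove that a dissipative semilinear
parabolic system on the circle has a $C^{1}$ inertial manifold under a
spectral condition on the monodromy of the diagonal blocks of its
convection matrix. No commutativity is assumed. The condition always holds
when the diffusion coefficients are pairwise distinct. If two coefficients
coincide, the final dynamics can be infinite-dimensional already for two
equations. For scalar diffusion we find the sharp threshold for the size of
the convection.

\bigskip
\centerline{\large\bf 1. Introduction}
\medskip

The long-time behaviour of a dissipative semilinear parabolic equation with
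phase space $\mathcal X$ and semiflow $\{\Phi_t\}$ is carried by its global
attractor $\mathcal A$ (see [4,17]). One would like to reproduce this
behaviour by an ordinary differential equation (ODE), and there are two
standard ways to make the wish precise. In the terminology of
Romanov~[12], the \textit{final dynamics is finite-dimensional} if
$\{\Phi_t\}$ on $\mathcal A$ is bi-Lipschitz conjugate to the restriction
of the flow $\{\Theta_t\}$ of a Lipschitz vector field in $\mathbb R^N$ to
an invariant compact set. The stronger requirement is an \textit{inertial
manifold} [17,18]. By an inertial manifold with rate $\gamma>0$ we mean a
set $\mathcal M=\iota(\mathcal U)\supset\mathcal A$, where
$\iota:\mathbb R^N\to\mathcal X$ is a $C^1$-embedding and
$\mathcal U\subset\mathbb R^N$ is open, such that

(i) for the flow $\{\Theta_t\}$ of some Lipschitz vector field in
$\mathbb R^N$ and $t\ge0$, we have $\Theta_t\mathcal U\subset\mathcal U$ and
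$\Phi_t\iota=\iota\Theta_t$ on $\mathcal U$;

(ii) for each $u\in\mathcal X$ there are $t_0\ge0$ and $v\in\mathcal M$ with
$\|\Phi_{t_0+t}u-\Phi_tv\|_{\mathcal X}=O(e^{-\gamma t})$ as $t\to+\infty$.

\noindent Since $\iota$ is bi-Lipschitz on compact sets, an inertial
manifold makes the final dynamics finite-dimensional.

We examine both properties for the reaction-diffusion-convection systems
$$
\partial_tu=D\partial_{xx}u-u+f(x,u)\partial_xu+g(x,u) \eqno(1.1)
$$
and for the more general systems
$$
\partial_tu=D\partial_{xx}u+\varphi(x,u,\partial_xu) \eqno(1.2)
$$
on the circle $J=\mathbb R/\mathbb Z$. Here $u=(u_1,\dots,u_m)$,
$D={\rm diag}\{d_i\}$ with $d_i>0$, and $f,g,\varphi$ are of class
$C^\infty$. The phase space is $\mathcal X=H^{2\alpha}(J,\mathbb R^m)$ with
a fixed $\alpha\in(3/4,1)$. A system is \textit{dissipative} if it generates
a semiflow in $\mathcal X$ with a ball that absorbs all bounded sets.

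The case $m=1$ is well understood. Finite-dimensionality of the final
dynamics is due to Romanov~[13] (see also Kukavica~[8]). An inertial
manifold was constructed by Kostianko and Zelik~[7] for equations affine in
$\partial_xu$. Recently Kukavica~[9] obtained a Lipschitz one for the general
scalar equation (1.2), using the zero number, a tool specific to $m=1$.

Much less is known for systems. With $D$ scalar, [7] gives an inertial
manifold when $f$ is diagonal with a single nonzero entry, and it also gives
a system of eight equations whose final dynamics is not finite-dimensional.
The closest earlier work is Romanov's paper~[14]. It proves that the final
dynamics of (1.1) is finite-dimensional if, on the convex hull of
$\mathcal A$, either $f$ is diagonal, or $D$ is scalar and the values of $f$
commute with each other and are all symmetric or all have simple real
spectrum. Inertial manifolds are not constructed there, and the method
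requires $Df=fD$. The same relation is assumed in the later work [15] on the
Dirichlet problem; for that problem with scalar diffusion see~[6].

To state our results, let $a_1,\dots,a_r$ be the distinct values among the
$d_i$. Order the unknowns so that $D={\rm diag}\{a_1E,\dots,a_rE\}$, where
$E$ denotes an identity matrix and the $j$th block has size $m_j$. The
\textit{convection matrix} of (1.2) at a function $u$ is
$$
B(x;u)=\frac{\partial\varphi}{\partial u_x}(x,u(x),u_x(x));
$$
for (1.1) it equals $f(x,u(x))$. Let $B_j$ be its $j$th diagonal block. We
define $V_j(x;u)$, $x\in\mathbb R$, and the \textit{monodromy matrices}
$M_j(u)$ by
$$
\partial_xV_j=\frac1{2a_j}V_jB_j(x;u),\qquad V_j(0;u)=E,\qquad
M_j(u)=V_j(1;u). \eqno(1.3)
$$
Our hypothesis is the following.

\medskip
(M) \textit{There is $s\in\mathbb R$ such that, for all $u\in\mathcal A$ and
all $j$, the matrix $M_j(u)$ has no eigenvalue on the ray
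$e^{is/\sqrt{a_j}}\,\mathbb R_+$.}
\medskip

The main results are these.

(A) \textit{A dissipative system $(1.2)$ satisfying {\rm(M)} has inertial
manifolds with arbitrarily large rates} (Theorem~4.1).

(B) \textit{All dissipative systems with a given diffusion matrix $D$ have
finite-dimensional final dynamics if and only if the $d_i$ are pairwise
distinct. In that case all of them have inertial manifolds} (Theorem~5.5).

(C) \textit{Let $D=dE$ and $m\ge2$. A dissipative system $(1.1)$ with
$\sup\|f\|<2\pi d$ has an inertial manifold. With any larger constant in
place of $2\pi$, even the final dynamics may fail to be finite-dimensional}
(Theorems~4.3 and~5.4).

Each of the hypotheses of [14] listed above implies (M), by Theorem~4.2.
Thus (A) strengthens the conclusion of [14] and removes both of its
commutativity requirements. Moreover, (M) involves only $\mathcal A$, not its
convex hull, and places no restriction on the off-diagonal blocks of $B$.
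The counterexample behind (B) and (C) has two equations, the least possible
number.

Several ingredients of the proofs are borrowed. The substitution (1.3) and
the relevance of its monodromy come from Kamaev~[5] and Romanov~[14]. The
idea of a change of variables whose coefficients depend on finitely many
Fourier modes is due to Kostianko and Zelik [6,7]. Quadratic cones and the
Perron method in weighted $L^2$-spaces are established tools; see
[1,10,11,18]. Superexponential decay is produced in [2,7], as it is here, by
passing a solution to ever higher modes.

Section~2 gives an abstract existence theorem whose hypothesis is checked
only on the attractor. In Section~3 we bring system (1.2) to a form to which
this theorem applies. Section~4 contains the existence results, Section~5
the examples, and Section~6 some questions left open.

\bigskip
\centerline{\large\bf 2. General information}
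\medskip

Let $X$ be a real separable Hilbert space with product $(\cdot,\cdot)$ and
norm $\|\cdot\|$, and let $A$ be a positive definite self-adjoint operator in
$X$ with compact resolvent. Put $Y=\mathcal D(A^{1/2})$ and
$\|h\|_Y=\|A^{1/2}h\|$. We consider the equation
$$
\partial_tw=-Aw+F(w),\qquad F\in C^1(Y,X), \eqno(2.1)
$$
in the phase space $Y$. For a positive $\gamma\notin{\rm spec}\,A$, let
$P_\gamma$ be the spectral projection of $A$ for the interval $(0,\gamma)$.
For $h\in Y$ and $R\in\mathcal L(Y,X)$ we set
$$
Q_\gamma=I-P_\gamma,\quad S_\gamma=Q_\gamma-P_\gamma,\quad
|h|_\gamma=\big\||A-\gamma|^{1/2}h\big\|,\quad
\nu_\gamma(R)=\sup_{h\ne0}\frac{(S_\gamma Rh,h)}{|h|_\gamma^2}.
$$
The norm $|\cdot|_\gamma$ is equivalent to $\|\cdot\|_Y$. The first lemma is
a version of the known cone criterion (cf.~[18]). We prove it in the form we
need.

\medskip
\textbf{Lemma 2.1.} \textit{Let $F'$ be bounded, and let
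$\nu_\gamma(F'(w))\le\kappa$ for all $w\in Y$, where $0\le\kappa<1$. Then
there is a Lipschitz $C^1$-map $\sigma:P_\gamma X\to Q_\gamma Y$ whose graph
$\mathcal M_0$ is invariant for $(2.1)$ and contains all bounded complete
trajectories. For every solution $w(t)$, $t\ge0$, there is a solution $v(t)$
on $\mathcal M_0$ with $\|w(t)-v(t)\|_Y=O(e^{-\gamma t})$.}
\medskip

\textbf{Proof.} We omit the index $\gamma$ in $P,Q,S$. Let $\mathcal I$ be
$\mathbb R$ or $(-\infty,0]$, and let
$W=L^2(\mathcal I;\mathcal D(A))\cap H^1(\mathcal I;X)$. This space embeds in
the space of bounded continuous $Y$-valued functions that vanish at
infinity. Call a continuous map $\mathcal N:\mathcal I\times Y\to X$
\textit{admissible} if $\mathcal N(t,0)=0$, it is Lipschitz in $y$ with
constant $\sup\|F'\|$, and
$$
\big(S(\mathcal N(t,y_1)-\mathcal N(t,y_2)),y_1-y_2\big)
\le\kappa|y_1-y_2|_\gamma^2 .
$$
For $b\in L^2(\mathcal I;X)$ and $p\in PX$ consider the problem
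$$
\partial_ty+(A-\gamma)y=\mathcal N(t,y)+b,\qquad Py(0)=p, \eqno(2.2)
$$
where the last condition is dropped if $\mathcal I=\mathbb R$. We claim that
it has a unique solution in $W$, which is Lipschitz in $(b,p)$ with a
constant independent of the admissible map $\mathcal N$.

For $\mathcal N=0$ this follows by expansion in eigenvectors of $A$. In
general, let $z$ be the difference of two solutions whose data differ by
$(\tilde b,\tilde p)$. Multiplying the equation for $z$ by $Sz$ and
integrating, we get
$$
(1-\kappa)\int_{\mathcal I}|z|_\gamma^2\,dt\le\tfrac12\|\tilde p\|^2
+\int_{\mathcal I}\|\tilde b\|\,\|z\|\,dt .
$$
This bounds $z$ in $L^2(\mathcal I;Y)$, and the case $\mathcal N=0$ then
bounds it in $W$. The maps $\tau\mathcal N$, $0\le\tau\le1$, are admissible
too. Hence the contraction principle carries solvability from $\tau=0$ to
$\tau=1$ in steps of fixed length. The claim is proved.

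By the mean value theorem, every continuous $w_0:\mathcal I\to Y$ gives an
admissible map
$$
\mathcal N(t,y)=e^{\gamma t}\big[F(w_0(t)+e^{-\gamma t}y)-F(w_0(t))\big].
\eqno(2.3)
$$
Take $\mathcal I=(-\infty,0]$, $w_0=0$ and $b=e^{\gamma t}F(0)$. We find that
for each $p$ equation (2.1) has exactly one solution $w(t;p)$, $t\le0$, with
$Pw(0;p)=p$ and $y(\cdot;p)=e^{\gamma t}w\in W$. Put $\sigma(p)=Qw(0;p)$.
This map is Lipschitz. The class of solutions with $e^{\gamma t}w\in W$ is
preserved by forward continuation and time shifts, so $\mathcal M_0$ is
invariant. For a bounded complete trajectory,
$e^{\gamma t}F(w)\in L^2(\mathcal I;X)$, and the case $\mathcal N=0$ shows
that the trajectory belongs to this class.

To prove smoothness, let $z(\cdot;p)\xi$ solve (2.2) with
$\mathcal N=F'(w(t;p))y$, $b=0$ and $Py(0)=\xi$. Let $\overline F{}'(t)$ be
the mean of $F'$ over the segment from $w(t;p)$ to $w(t;p+\xi)$. The function
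$y(\cdot;p+\xi)-y(\cdot;p)-z\xi$ solves (2.2) with
$\mathcal N=\overline F{}'(t)y$, zero datum at $t=0$, and
$$
b=\big(\overline F{}'(t)-F'(w(t;p))\big)z(t;p)\xi .
$$
Since $\dim PX<\infty$, dominated convergence gives
$\|b\|_{L^2}=o(\|\xi\|)$. Thus $z$ is the derivative of $y$ in $p$. The same
argument shows that $z$ is continuous in $p$, so $\sigma\in C^1$.

Finally, let $w(t)$, $t\ge0$, be a solution, and let $\chi(t)$ be a smooth
function equal to $0$ for $t\le1$ and to $1$ for $t\ge2$. Solve (2.2), (2.3)
on $\mathbb R$ with $w_0=\chi w$ and
$b=e^{\gamma t}[F(w_0)-\chi F(w)-\chi'w]$. This $b$ vanishes for $t\ge2$ and
lies in $L^2(\mathbb R;X)$. Then $v=w_0+e^{-\gamma t}y$ is a solution of
(2.1) on $\mathcal M_0$ with the required property. $\Box$
\medskip

Now fix a sequence $\gamma_n\to\infty$ such that, for some $c>0$,
$$
|\lambda-\gamma_n|\ge c(\sqrt\lambda+\sqrt{\gamma_n}),\qquad
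\lambda\in{\rm spec}\,A. \eqno(2.4)
$$
We write $S_n,|\cdot|_n,\nu_n$ for the objects associated with $\gamma_n$,
and put $\nu(R)=\limsup_n\nu_n(R)$. From (2.4) and
$\lambda\le|\lambda-\gamma_n|+\gamma_n$ we obtain
$$
\|h\|\le C\gamma_n^{-1/4}|h|_n,\qquad \|h\|_Y\le C\gamma_n^{1/4}|h|_n .
\eqno(2.5)
$$

\textbf{Lemma 2.2.} (a) \textit{The functionals $\nu_n$ and $\nu$ are
sublinear, and they are Lipschitz on $\mathcal L(Y,X)$ with a common constant
$c_0$.}

(b) \textit{For the operators $Rh=\ell(h)y$ we have $\nu_n(R)\to0$, uniformly
for $\ell$ in a bounded subset of $Y^*$ and $y$ in a compact subset of $X$.}

(c) \textit{If $K\in\mathcal L(Y,X)$ is compact, then $\nu(R+K)=\nu(R)$.}
\medskip

\textbf{Proof.} By (2.5), $\|h\|\,\|h\|_Y\le c_0|h|_n^2$, which gives (a). If
$y$ is a unit eigenvector of $A$ with eigenvalue $\lambda$, then
$|(S_ny,h)|\le|\lambda-\gamma_n|^{-1/2}|h|_n$, so
$|\nu_n(R)|\le C\|\ell\|\gamma_n^{1/4}|\lambda-\gamma_n|^{-1/2}\to0$. The
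same estimate applies to finite sums of eigenvectors, and (a) extends the
convergence uniformly to compact sets of $y$. Approximation by operators of
finite rank now gives $\nu(\pm K)\le0$, and (c) follows by sublinearity.
$\Box$

\medskip
\textbf{Theorem 2.3.} \textit{Let $\mathcal K\subset Y$ be compact, and let
$\nu(F'(w))<1$ for all $w\in\mathcal K$. Then there is a map
$\widetilde F\in C^1(Y,X)$ that coincides with $F$ near $\mathcal K$ and
satisfies the hypotheses of Lemma~$2.1$ with $\gamma=\gamma_n$ for all large
$n$.}
\medskip

\textbf{Proof.} By Lemma~2.2(a) and compactness, there is
$\kappa_0\in(0,1)$ such that $\nu_n(F'(w))\le\kappa_0$ on $\mathcal K$ for
all large $n$. Put $L=1+\max_{\mathcal K}\|F'\|$ and fix
$\varepsilon\in(0,1)$ with $\kappa_0+c_0\varepsilon(1+L)<1$. Choose
$\delta>0$ so that $\|F'(w)-F'(w')\|\le\varepsilon$ whenever
$w'\in\mathcal K$ and $\|w-w'\|_Y\le3\delta$.

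Since $\int_0^\delta dr/r=\infty$, there is a smooth function $\chi$ with
values in $[0,1]$ that equals $1$ on some interval $[0,\delta_1]$, vanishes
on $[\delta,\infty)$, and satisfies $r|\chi'(r)|\le\varepsilon$. Take a
finite-dimensional spectral projection $P_0$ of $A$ such that
$\|Q_0w\|_Y<\delta_1$ on $\mathcal K$, where $Q_0=I-P_0$. Let
$\psi\in C_0^\infty(P_0Y)$ take values in $[0,1]$, equal $1$ near
$P_0\mathcal K$, and be supported in the $\delta$-neighbourhood of
$P_0\mathcal K$. Put
$$
\widetilde F(w)=\psi(P_0w)\,\chi(r)\,F(w),\qquad r=\|Q_0w\|_Y .
$$
If $w\in{\rm supp}\,\widetilde F$, then the segment $[P_0w,w]$ lies within
$3\delta$ of a point of $\mathcal K$. Hence $\|F(w)-F(P_0w)\|\le Lr$, and $F$
is bounded on this support. With $\ell(h)=r^{-1}(Q_0w,h)_Y$ we have
\begin{align*}
\widetilde F'(w)h={}&\psi\chi F'(w)h+\psi\chi'(r)\ell(h)\,[F(w)-F(P_0w)]\\
&+\psi\chi'(r)\ell(h)F(P_0w)+\chi\,\psi'(P_0w)[P_0h]\,F(w).
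\end{align*}
In particular, $\widetilde F'$ is bounded. For large $n$, the value of
$\nu_n$ is at most $\kappa_0+c_0\varepsilon$ on the first term and at most
$c_0\varepsilon L$ on the second. On the third it tends to zero uniformly in
$w$ by Lemma~2.2(b), because $F({\rm supp}\,\psi)$ is compact. The fourth
term has norm at most $C\|h\|$, so by (2.5) it contributes
$O(\gamma_n^{-1/2})$. Adding these bounds proves the theorem. $\Box$

\bigskip
\centerline{\large\bf 3. Parabolic systems}
\medskip

Throughout this section system (1.2) is dissipative and satisfies (M). We
write $H^k=H^k(J,\mathbb R^m)$ and $\varphi(u)=\varphi(\cdot,u,u_x)$. The
space $\mathbb M^m$ of real $m\times m$ matrices carries the Euclidean
operator norm.

\medskip
\textbf{Remark 3.1.} We use the following standard facts (see [4, Ch.~3] and
[13,14]). The map $u\mapsto\varphi(u)$ is smooth and bounded on balls, both
from $\mathcal X\subset C^1$ to $L^2$ and from $H^2$ to $H^1$. Thus
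$\{\Phi_t\}$ is also a continuous semiflow in $H^2$. By [4, Theorem~3.5.2],
$\partial_tu$ is bounded in $H^1$ at large times, uniformly for initial data
in a ball of $\mathcal X$. The equation then bounds $u$ in $H^2$, and next in
$H^3$. It follows that $\mathcal A$ is compact in $H^2$ and attracts bounded
sets in the $H^2$-norm. Consequently $\mathcal A$ is Lyapunov stable in $H^2$
and has arbitrarily small open positively invariant neighbourhoods there.
\medskip

The maps $u\mapsto B(\cdot;u)\in H^1(J,\mathbb M^m)$ and
$u\mapsto V_j(\cdot;u)\in H^2((0,1),\mathbb M^{m_j})$ are continuous on
$H^2$. Also, $V_j(x+1)=M_jV_j(x)$ and $\det M_j>0$. By compactness, (M)
persists under small changes of $s$. We therefore fix $s$ with
$s/\sqrt{a_j}\notin\pi\mathbb Z$ for all $j$, and a neighbourhood
$\mathcal O$ of $\mathcal A$ in $H^2$ on which the condition in (M) holds.
Put
$$
\Xi^+=2\pi\mathbb Z,\qquad \Xi^-=\pi+2\pi\mathbb Z,\qquad
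\theta_j^\pm={\rm dist}(s/\sqrt{a_j},\Xi^\pm).
$$
Then $\theta_j^\pm\in(0,\pi)$ and $\theta_j^++\theta_j^-=\pi$.

Let $\Gamma(x)$ be an invertible matrix function commuting with $D$. The
substitution $w=\Gamma h$ turns $Dh_{xx}+Bh_x$ into
$Dw_{xx}+B[\Gamma]w_x$ plus terms of order zero, where
$$
B[\Gamma]=(\Gamma B-2D\Gamma_x)\Gamma^{-1}. \eqno(3.1)
$$
We first use it to make the diagonal blocks independent of $x$. Let
$\mathcal B\supset\mathcal A$ be a closed ball of $H^2$ centred at zero.

\medskip
\textbf{Lemma 3.2.} \textit{One can divide the $j$th block of coordinates
into two sub-blocks $(j,+)$ and $(j,-)$, possibly empty, and find a
continuous map
$\Gamma^0:\mathcal B\to H^2_{\rm loc}(\mathbb R,\mathbb M^m)$ with the
following properties. Let $\Sigma$ be the diagonal matrix equal to $\pm E$ on
the sub-blocks $(j,\pm)$.}

(a) \textit{The matrices $\Gamma^0(x;u)$ are invertible, commute with $D$,
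and satisfy $\Gamma^0(x+1;u)=\Sigma\Gamma^0(x;u)$.}

(b) \textit{For $u\in\mathcal A$ and $B=B(\cdot;u)$, we have
$B[\Gamma^0(u)]=2D\Lambda+Z(x)$. Here the $r$ diagonal blocks of $Z$ vanish,
$\Lambda={\rm diag}\{\Lambda_j^+,\Lambda_j^-\}$ is real and independent of
$x$, and}
$$
|{\rm Re}\,(i\Lambda_j^\pm\zeta,\zeta)|<\theta_j^\pm|\zeta|^2\quad
\textit{for all complex vectors }\zeta\ne0. \eqno(3.2)
$$

\textbf{Proof.} Choose $\delta>0$ so that trajectories starting within
$\delta$ of $\mathcal A$ remain in $\mathcal O$, and choose $T$ with
$\Phi_T\mathcal B\subset\mathcal O$. Then
$$
\mathcal R(u)=\Phi_{\tau(u)}u,\qquad
\tau(u)=T\min\{1,\delta^{-1}{\rm dist}(u,\mathcal A)\},
$$
maps $\mathcal B$ continuously into $\mathcal O$ and is the identity on
$\mathcal A$.

The matrix $M_j(\mathcal Ru)$ is real, so its spectrum avoids both rays
$e^{\pm i\theta_j^+}\mathbb R_+$. The spectrum thus splits into two parts,
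lying in the sectors $|\arg(\pm\mu)|<\theta_j^\pm$. The corresponding Riesz
projections are real and continuous in $u$. Their ranges form vector bundles
over the contractible metric space $\mathcal B$, and such bundles are
trivial. Choosing frames and taking principal logarithms, we obtain
continuous real matrices $C_j(u)$ and $\Lambda_j^\pm(u)$ with
$$
C_jM_j(\mathcal Ru)C_j^{-1}={\rm diag}\{e^{\Lambda_j^+},-e^{\Lambda_j^-}\},
\qquad |{\rm Im}\ {\rm spec}\,\Lambda_j^\pm|<\theta_j^\pm . \eqno(3.3)
$$
This defines the sub-blocks.

For one sub-block, dropping the indices, put
$$
\Upsilon=\int_{\mathbb R}e^{-2\theta|t|}(e^{it\Lambda})^*e^{it\Lambda}\,dt .
$$
The integral converges locally uniformly in $u$. The matrix $\Upsilon$ is
positive definite, and the substitution $t\to-t$ shows that it is real.
Integration by parts gives
$$
{\rm Re}\,(\Upsilon i\Lambda\zeta,\zeta)
=\theta\int_{\mathbb R}{\rm sign}(t)\,e^{-2\theta|t|}
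|e^{it\Lambda}\zeta|^2\,dt .
$$
For $\zeta\neq0$ the modulus of the right-hand side is less than
$\theta(\Upsilon\zeta,\zeta)$. We replace $\Lambda$ by
$\Upsilon^{1/2}\Lambda\Upsilon^{-1/2}$ and change $C_j$ accordingly. Then
both (3.2) and (3.3) hold.

Finally, let $\Lambda_j={\rm diag}\{\Lambda_j^+,\Lambda_j^-\}$, and let
$\Gamma^0$ be block-diagonal with blocks
$$
\Gamma^0_j(x;u)=e^{-x\Lambda_j(u)}C_j(u)V_j(x;\mathcal Ru).
$$
Property (a) follows from (3.3). For $u\in\mathcal A$, equation (1.3) gives
$\partial_x\Gamma_j^0=-\Lambda_j\Gamma_j^0+(2a_j)^{-1}\Gamma_j^0B_j$, which
yields (b). $\Box$
\medskip

Let $H^k_\Sigma$ be the space of functions
$w\in H^k_{\rm loc}(\mathbb R,\mathbb R^m)$ with $w(x+1)=\Sigma w(x)$. The
components in the sub-block $(j,\pm)$ expand in the harmonics $e^{i\xi x}$,
$\xi\in\Xi^\pm$. We apply Section~2 with
$$
A=I-D\partial_{xx},\qquad X=H^1_\Sigma,\qquad Y=H^2_\Sigma,\qquad
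\|h\|^2=\int_0^1(|h|^2+Dh_x\cdot h_x)\,dx .
$$
By Dirichlet's theorem on simultaneous approximation, there are
$s_n\to+\infty$ such that $e^{is_n/\sqrt{a_j}}\to e^{is/\sqrt{a_j}}$ for all
$j$. Put $\gamma_n=1+s_n^2$. The eigenvalues of $A$ in the sub-block
$(j,\pm)$ are $\lambda=1+a_j\xi^2$, $\xi\in\Xi^\pm$. With
$\xi_n=s_n/\sqrt{a_j}$ we have, uniformly in $\xi$,
$$
|\lambda-\gamma_n|=a_j\big||\xi|-\xi_n\big|\,(|\xi|+\xi_n),\qquad
\big||\xi|-\xi_n\big|\ge\theta_j^\pm-o(1). \eqno(3.4)
$$
Hence (2.4) holds once finitely many $n$ are discarded.

The next lemma is the reason why the relation $DB=BD$ is not needed: at a
given frequency, at most one block has eigenvalues close to $\gamma_n$.

\medskip
\textbf{Lemma 3.3.} \textit{There is $\kappa_1<1$ such that
$\nu(B[\Gamma^0(u)]\partial_x)\le\kappa_1$ for all $u\in\mathcal A$.}
\medskip

\textbf{Proof.} By compactness, the left-hand side of (3.2) is at most
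$\kappa_1\theta_j^\pm|\zeta|^2$ on $\mathcal A$ for some $\kappa_1<1$. The
operator $2D\Lambda\partial_x$ preserves each sub-block and each frequency,
and $S_n$ acts there as $\pm I$. By (3.4), $\nu_n(2D\Lambda\partial_x)$ does
not exceed the supremum, over the sub-blocks and their frequencies, of
$$
\frac{2\kappa_1\theta_j^\pm|\xi|}{\big||\xi|-\xi_n\big|(|\xi|+\xi_n)}
\le\kappa_1\theta_j^\pm
\Big(\frac1{\big||\xi|-\xi_n\big|}+\frac1{\xi_n}\Big)\le\kappa_1+o(1).
$$

It remains to show that $\nu(Z\partial_x)\le0$. Each entry of $Z$ is a
periodic or antiperiodic $H^1$-function, and
$\|Z\partial_x\|_{\mathcal L(Y,X)}\le C\|Z\|_{H^1(0,1)}$. By Lemma~2.2(a) we
may assume that $Z$ is a trigonometric polynomial. Then $(S_nZh_x,h)$ is a
finite sum of series. Each series pairs the frequency $\xi$ in a block $l$
with the frequency $\xi+\eta$ in a block $j\ne l$, for a fixed $\eta$. By the
Cauchy--Schwarz inequality, it is bounded by
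$$
C|h|_n^2\,\sup_\xi\frac{|\xi|}{\sqrt{\mu_1\mu_2}},\qquad
\mu_1=|a_l\xi^2-s_n^2|,\quad\mu_2=|a_j(\xi+\eta)^2-s_n^2| .
$$
For large $n$, (3.4) gives $\mu_1,\mu_2\ge c(|\xi|+s_n)$. Moreover,
$$
|a_j-a_l|\,\xi^2\le\mu_1+\mu_2+C(1+|\xi|),\qquad s_n^2\le\mu_1+a_l\xi^2 .
$$
Since $a_j\ne a_l$, it follows that
$\max\{\mu_1,\mu_2\}\ge c(|\xi|+s_n)^2$. Thus
$\mu_1\mu_2\ge c(|\xi|+s_n)^3$, and the supremum is $O(s_n^{-1/2})$. $\Box$
\medskip

We now realize this substitution, approximately, by a nonlinear change of
variables.

\medskip
\textbf{Lemma 3.4.} \textit{There is a map $\Psi$, which is a
$C^\infty$-diffeomorphism $H^k\to H^k_\Sigma$ for every real $k\ge0$, such
that $w=\Psi(u)$ transforms $(1.2)$ into an equation $(2.1)$ with
$\nu(F'(w))<1$ for all $w\in\Psi(\mathcal A)$.}
\medskip

\textbf{Proof.} \textit{Step 1: approximation of $\Gamma^0$.} Let
$\mathfrak G$ be the Banach algebra of functions in $H^2(J,\mathbb M^m)$ that
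commute with $D$. The set $\{\tau u:\tau\in[0,1],\,u\in\mathcal A\}$ is
compact. Hence, for a large integer $q$, the elements
$\Gamma^0(\frac{i-1}qu)^{-1}\Gamma^0(\frac iqu)$ of $\mathfrak G$,
$1\le i\le q$, are uniformly close to $E$. Taking logarithms, we get
$$
\Gamma^0(u)=\Gamma^0(0)\,e^{\Omega_1(u)}\cdots e^{\Omega_q(u)},\qquad
\Omega_i\in C(\mathcal A,\mathfrak G).
$$

Given $\delta>0$, let $\Pi$ be a projection onto finitely many lowest Fourier
modes with $\|u-\Pi u\|_{H^2}<\delta$ on $\mathcal A$. Cover $\Pi\mathcal A$
by finitely many $\delta$-balls centred at points $\Pi u_l$,
$u_l\in\mathcal A$. Take smooth functions $\psi_l\ge0$ on $\Pi H^2$,
supported in these balls, whose sum is $1$ on $\Pi\mathcal A$. Let
$\Omega_{il}$ and $\Gamma_*$ be mollifications of $\Omega_i(u_l)$ and
$\Gamma^0(0)$ that are $\delta$-close to them in $H^2(0,1)$. For
$p\in\Pi H^2$ put
$$
\omega_i(p)=\sum_l\psi_l(p)\Omega_{il},\qquad
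\Gamma(p)=\Gamma_*e^{\omega_1(p)}\cdots e^{\omega_q(p)} .
$$
For small $\delta$ the function $\Gamma(p)$ has property (a) of Lemma~3.2,
and it is smooth in $(x,p)$.

If $u\in\mathcal A$ and $\psi_l(\Pi u)\ne0$, then
$\|u-u_l\|_{H^2}<3\delta$. Therefore, as $\delta\to0$, we have
$\Gamma(\Pi u)\to\Gamma^0(u)$ in $H^2(0,1)$ and
$B[\Gamma(\Pi u)]\to B[\Gamma^0(u)]$ in $H^1(0,1)$, uniformly on
$\mathcal A$. By Lemmas~3.3 and~2.2(a), we can fix $\delta$ so that
$$
\nu\big(B[\Gamma(\Pi u)]\partial_x\big)<1,\qquad u\in\mathcal A. \eqno(3.5)
$$

\textit{Step 2: the diffeomorphism.} Regard $\omega_i(p)$ as multiplication
operators. Put $\Pi^\perp=I-\Pi$,
$\widetilde\omega_i=\Pi^\perp\omega_i\Pi^\perp$, and
$$
T(p)=\Gamma_*e^{\widetilde\omega_1(p)}\cdots e^{\widetilde\omega_q(p)},
\qquad\Psi(u)=T(\Pi u)u .
$$
The operators $T(p):H^k\to H^k_\Sigma$ are invertible and smooth in $p$.
Since $\Pi e^{\widetilde\omega_i}=\Pi$, we have
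$\Pi\Gamma_*^{-1}\Psi(u)=\Pi u$. Thus $\Psi$ has the smooth inverse
$\Psi^{-1}(w)=T(\Pi\Gamma_*^{-1}w)^{-1}w$.

The operator $\widetilde\omega_i-\omega_i=-\Pi\omega_i-\Pi^\perp\omega_i\Pi$
maps $L^2$ into every $H^k$, and
$$
e^{\widetilde\omega_i}-e^{\omega_i}=\int_0^1e^{\tau\widetilde\omega_i}
(\widetilde\omega_i-\omega_i)e^{(1-\tau)\omega_i}\,d\tau .
$$
Consequently $K(p)=T(p)-\Gamma(p)$ is a smooth function of $p$ with values in
$\mathcal L(L^2,H^k_\Sigma)$ for every $k$.

\textit{Step 3: the new equation.} Let $u(t)$ solve (1.2), and put
$w=\Psi(u)$, $p=\Pi u$ and $G(u)=Du_{xx}+\varphi(u)$. Since $\Gamma(p)$
commutes with $D$, we find that $\partial_tw+Aw=\mathcal F(u)$, where
\begin{align*}
\mathcal F(u)&=\Gamma(p)\varphi(u)-2D\Gamma_x(p)u_x+\mathcal F_0(u),\\
\mathcal F_0(u)&=T(p)u-D\Gamma_{xx}(p)u+K(p)G(u)-D\partial_{xx}K(p)u
+T'(p)[\Pi G(u)]\,u .
\end{align*}
The map $\mathcal F_0$ is smooth from $H^2$ to $H^2_\Sigma$. Hence
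$F=\mathcal F\circ\Psi^{-1}$ is smooth from $Y$ to $X$.

We compute $F'$ modulo compact operators. The derivative $\mathcal F_0'(u)$
and the multiplication by $\Gamma\,\partial\varphi/\partial u$ are compact
from $H^2$ to $H^1_\Sigma$. Differentiation through $p$ produces operators of
finite rank. Therefore
$$
\mathcal F'(u)=(\Gamma B-2D\Gamma_x)\partial_x+\hbox{compact}.
$$
In the same way $\Psi'(u)=\Gamma+\hbox{compact}$ as an operator from $H^2$ to
$H^2_\Sigma$, and so $\Psi'(u)^{-1}=\Gamma^{-1}+\hbox{compact}$. It follows
that $F'(\Psi(u))-B[\Gamma(\Pi u)]\partial_x$ is compact from $Y$ to $X$. Now
apply (3.5) and Lemma~2.2(c). $\Box$

\bigskip
\centerline{\large\bf 4. Main results}
\medskip

\textbf{Theorem 4.1.} \textit{Let system $(1.2)$ be dissipative and satisfy
{\rm(M)}. Then it has an inertial manifold with any prescribed rate. In
particular, its final dynamics is finite-dimensional.}
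\medskip

\textbf{Proof.} Take $\Psi$ and $F$ from Lemma~3.4, and apply Theorem~2.3 to
$\mathcal K=\Psi(\mathcal A)$. For any sufficiently large $\gamma=\gamma_n$,
Lemma~2.1 gives a graph $\mathcal M_0$ for the equation with nonlinearity
$\widetilde F$. With $P=P_\gamma$, the motion on $\mathcal M_0$ is governed
by the ODE
$$
\partial_tp=-Ap+P\widetilde F(p+\sigma(p)),\qquad p\in PX\cong\mathbb R^N,
$$
whose vector field is Lipschitz and of class $C^1$. The map
$\iota(p)=\Psi^{-1}(p+\sigma(p))$ belongs to $C^1(PX,H^2)$. It has the left
inverse $P\Psi$, which is smooth on $\mathcal X$. Hence $\iota$ is a
$C^1$-embedding into $\mathcal X$.

By Remark~3.1, $\mathcal A$ has an open positively invariant neighbourhood
$\mathcal O_1$ in $H^2$ such that $\widetilde F=F$ on $\Psi(\mathcal O_1)$.
The map $\Psi$ takes trajectories of (1.2) in $\mathcal O_1$ to trajectories
of the modified equation. In particular, $\mathcal K\subset\mathcal M_0$. Put
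$\mathcal U=\iota^{-1}(\mathcal O_1)$. Then $\mathcal M=\iota(\mathcal U)$
contains $\mathcal A$ and has property (i) of the definition.

Every trajectory $u(t)$ of (1.2) eventually enters $\mathcal O_1$. From then
on, $\Psi(u(t))$ is approached at the rate $e^{-\gamma t}$ by a trajectory
$v(t)$ on $\mathcal M_0$. Both tend to $\mathcal K$, so
$v(t)\in\Psi(\mathcal O_1)$ for large $t$. Since the derivative of
$\Psi^{-1}$ is bounded near $\mathcal K$, property (ii) follows. $\Box$
\medskip

The next two theorems give conditions that can be read off from the
coefficients.

\medskip
\textbf{Theorem 4.2.} \textit{A dissipative system $(1.2)$ has an inertial
manifold if all the matrices $M_j(u)$, $u\in\mathcal A$, have real spectrum.
This is the case if, for each $u\in\mathcal A$ and each $j$, one of the
following conditions holds}:

(i) $m_j=1$;

(ii) \textit{the matrices $B_j(x;u)$, $x\in J$, are triangular in a common
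real basis, which may depend on $u$; in particular, it suffices that they
commute with each other and have real spectra};

(iii) \textit{$B_j(x;u)=\{b_{kl}(x)\}$ is tridiagonal, and there are signs
$\epsilon_k$ independent of $x$ such that $\epsilon_kb_{k,k+1}\ge0$ and
$\epsilon_kb_{k+1,k}\ge0$ on $J$.}
\medskip

\textbf{Proof.} If the spectra are real, then (M) holds for any $s$ with
$s/\sqrt{a_j}\notin\pi\mathbb Z$ for all $j$. In cases (i) and (ii), the
solution of (1.3) is triangular in the same basis as $B_j$, with positive
diagonal entries. Here we recall that commuting real matrices with real
spectra have a common real triangularizing basis.

In case (iii), conjugation by a diagonal matrix with entries $\pm1$ makes the
off-diagonal entries of $B_j$ nonnegative. For a linear system with such a
tridiagonal coefficient matrix, all minors of the transition matrix are
nonnegative (Schwarz~[16]). A matrix with nonnegative minors has real
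nonnegative spectrum (Gantmacher and Krein~[3]). $\Box$
\medskip

Condition (ii) contains the hypotheses of Theorems 4.3, 4.5 and 4.6 of~[14].
The hypothesis of Lemma~4.1 of [14] forces the spectra of the $M_j(u)$ to be
positive, so it is covered as well. Complex spectrum is also allowed by (M),
as in the following result.

\medskip
\textbf{Theorem 4.3.} \textit{Let system $(1.2)$ be dissipative and $D=dE$.
Suppose that for each $u\in\mathcal A$ there is a continuous real function
$\beta$ on $J$ with}
$$
\int_0^1\|B(x;u)-\beta(x)E\|\,dx<2\pi d .
$$
\textit{Then the system has an inertial manifold.}
\medskip

\textbf{Proof.} Suppose that $eM_1(u)=\mu e$ for a real unit row vector $e$
and some $\mu<0$. Put $y(x)=eV_1(x;u)$, so that $y_x=yB/(2d)$. The point
$y/|y|$ moves on the unit sphere from $e$ to $-e$ with speed at most
$\|B-\beta E\|/(2d)$. Its path then has length less than $\pi$, which is
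impossible. Thus (M) holds with $s=\pi\sqrt d$. $\Box$

\bigskip
\centerline{\large\bf 5. Some examples}
\medskip

\textbf{Remark 5.1.} System (1.1) with compactly supported $f$ and $g$ is
dissipative for every $D$ (cf. [7, Theorem~3.1]). Indeed,
$f(x,u)^{\rm t}u$ and $g(x,u)\cdot u$ are bounded. Multiplying the system by
$u$ and by $-u_{xx}$, we get, in $L^2$-norms,
$$
\partial_t\|u\|^2+c\|u_x\|^2+2\|u\|^2\le C,\qquad
\partial_t\|u_x\|^2\le C(\|u_x\|^2+1).
$$
The uniform Gronwall lemma gives an absorbing ball in $H^1$. The
nonlinearity maps balls of $H^1$ to bounded subsets of $L^2$, so parabolic
smoothing gives an absorbing ball in $\mathcal X$.

\medskip
\textbf{Example 5.2.} If the $d_i$ are pairwise distinct, then (1.1) has an
inertial manifold for all compactly supported $f$ and $g$, by
Theorem~4.2(i). For such $D$, the results of [14] require $f$ to be diagonal.

\medskip
\textbf{Example 5.3.} Let $m=2$, $D=dE$ and $f_{12},f_{21}\ge0$. If (1.1) is
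dissipative, it has an inertial manifold by Theorem~4.2(iii). This includes
the matrices $f=\left(\begin{smallmatrix}0&1\\c(u_1)^2&0\end{smallmatrix}
\right)$ of viscous gas dynamics, whose values do not commute unless $c^2$ is
constant.
\medskip

We now show that the restriction on equal diffusion coefficients cannot be
removed.

\medskip
\textbf{Theorem 5.4.} \textit{Let $m=2$, $D=dE$ and $\varepsilon>0$. There
are smooth compactly supported $f(x,u)$ and $g(u)$, with
$\sup\|f\|\le(2\pi+\varepsilon)d$, such that the attractor of $(1.1)$
contains two trajectories satisfying}
$$
0<\|u(t)-v(t)\|_{\mathcal X}\le Ce^{-ct^3},\qquad t\ge0,
$$
\textit{for some $c>0$. The final dynamics of this system is not
finite-dimensional.}
\medskip

\textbf{Proof.} We identify $\mathbb R^2$ with $\mathbb C$, and
$\mathbb M^2$ with the real-linear maps of $\mathbb C$. We shall construct an
equation
$$
z_t=z_{xx}+f(x,z)z_x+G(z) \eqno(5.1)
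$$
with two complete solutions. One is spatially constant and spirals towards
the unit circle. Its difference from the other gains one unit of frequency
on each turn. A large integer $k_0\ge4$ is fixed first, and a small
$\varepsilon_0>0$ is chosen last. Constants denoted by $C_*$ are independent
of both.

\medskip
\textit{Step 1: the spiral.} Take smooth nonnegative $2\pi$-periodic
functions $b_1,b_2,b_3$ with integral $1$ over a period. On $[0,2\pi]$, let
them be supported in $(0,2)$, $(2,4)$ and $(4,6)$, respectively. Let $b_0$ be
a smooth $2\pi$-periodic function with values in $[0,1]$, supported in
$(2,4)$ modulo $2\pi$ and equal to $1$ on ${\rm supp}\,b_2$. Put
$$
G(z)=(i+\lambda(z))z,\qquad
\lambda(z)=\lambda_1(|z|)+\chi(|z|)\,b_3(\arg z)\frac{(1-|z|)^2}{|z|}.
$$
Here $\chi\ge0$ is a fixed smooth function equal to $0$ on $[0,1/4]$ and to
$1$ on $[1/2,\infty)$. The smooth function $\lambda_1$ is positive on
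$[0,1/2)$, vanishes on $[1/2,\infty)$, equals $4\pi^2k_0^2+1$ on some
interval $[0,r_1]$ with $r_1<1/4$, and satisfies $r|\lambda_1'(r)|\le1$. Thus
the real differential $\lambda'$ satisfies $|z|\,\|\lambda'(z)\|\le C_*$ for
$|z|\le2$.

Let $z_*(t)=R(t)e^{it}$ be the solution of $\dot z=G(z)$ with
$R(2\pi k_0)=1-1/k_0$. The function $R$ is nondecreasing,
$R(t+2\pi)>R(t)$, and $R(-\infty)=0$. Where $R\ge1/2$, the function
$\rho=1-R$ satisfies $\dot\rho=-b_3\rho^2$. Therefore
$$
\frac1{\rho(t)}=\int_0^tb_3,\qquad t\ge2\pi(k_0-1). \eqno(5.2)
$$
In particular, $\rho=1/k$ on $[2\pi k,2\pi k+4]$ for $k\ge k_0-1$, and
$R(t+2\pi)-R(t)\ge c/t^2$ for large $t$.

\medskip
\textit{Step 2: a rapidly decaying function.} Let $e_k=e^{2\pi ikx}$. For
$t\le2\pi k_0$ put $\eta=\varepsilon_0e^{-4\pi^2k_0^2t}e_{k_0}$. On the
intervals $[2\pi k,2\pi(k+1)]$, $k\ge k_0$, continue $\eta$ as the solution
of
$$
\eta_t=\eta_{xx}-2\pi i\,b_0(t)\eta_x+\beta\,\overline{\eta_x},\qquad
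\beta=\frac{b_1(t)}{4k}+\frac{b_2(t)e_1(x)}{4\sqrt{k(k+1)}} . \eqno(5.3)
$$
Suppose that $\eta(2\pi k)$ is a nonzero multiple of $e_k$. On
$[2\pi k,2\pi k+2]$, direct substitution gives
$$
\eta=e^{-4\pi^2k^2t}\,(a\cos\vartheta\;e_k-i\bar a\sin\vartheta\;e_{-k}),
\qquad\vartheta=\frac\pi2\int_{2\pi k}^tb_1,
$$
with a constant $a\ne0$. So $\eta$ becomes a multiple of $e_{-k}$.

The operator $\partial_{xx}-2\pi i\partial_x$ has the same eigenvalue
$-4\pi^2k(k+1)$ on $e_{-k}$ and on $e_{k+1}$. Hence, on the part of
$(2\pi k+2,2\pi k+4)$ where $b_0=1$, which we take to be an interval,
$$
\eta=e^{-4\pi^2k(k+1)t}\Big(a'\cos\vartheta\;e_{-k}
+i\sqrt{\tfrac k{k+1}}\;\overline{a'}\sin\vartheta\;e_{k+1}\Big),\qquad
\vartheta=\frac\pi2\int_{2\pi k}^tb_2,
$$
with $a'\ne0$. So $\eta$ becomes a multiple of $e_{k+1}$. At all other times
of the period, $\eta$ is a single harmonic that decays at a rate at least
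$4\pi^2k^2$.

By induction, $\eta$ is smooth, $\eta(t)\not\equiv0$, and $\eta$ and each of
its derivatives are $O(\varepsilon_0e^{-ct^3})$ as $t\to+\infty$. Put
$$
h=z_*\eta,\qquad v=z_*+h .
$$
For large negative $t$ we have $|h|={\rm const}\cdot\varepsilon_0e^t$. Thus
$\sup|h|=O(\varepsilon_0)$, and $v(t)$, $t\in\mathbb R$, is bounded in
$C^2(J)$.

\medskip
\textit{Step 3: a linear relation for $v$.} Let
$\ell(t,x)=\int_0^1\lambda'(z_*+\tau h)\,d\tau$. Then
$$
v_t-v_{xx}-G(v)=z_*(\eta_t-\eta_{xx})-v\,\ell[h].
$$
For small $\varepsilon_0$, the functional $\ell$ vanishes on the intervals
$2\pi k-1/4\le t\le2\pi k+4$, $k\ge k_0$. Outside them $\eta$ is a multiple
of $e_{n(t)}$, so that $h=-iv_x/(2\pi n(t))$. Here $n(t)=k_0$ for
$t\le2\pi k_0$, and $n(t)=k+1$ for $2\pi k<t\le2\pi(k+1)$, $k\ge k_0$. Using
(5.3), we obtain
$$
v_t=v_{xx}+\widetilde B(t,x)v_x+G(v), \eqno(5.4)
$$
where the smooth matrix function $\widetilde B$ acts on $\xi\in\mathbb C$ by
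$$
\widetilde B\xi=-2\pi i\,b_0(t)\xi+\beta e^{2it}\,\bar\xi
-\frac{v\,\ell[-i\xi]}{2\pi n(t)} .
$$
The first two terms are omitted for $t\le2\pi k_0$. It remains to find a
smooth $f$ with $f(x,v(t,x))=\widetilde B(t,x)$.

\medskip
\textit{Step 4: the principal part of $f$.} For $z=(1-\rho)e^{i\phi}$,
$0\le\phi\le2\pi$, put
\begin{align*}
f_0(x,z)\xi=\zeta_0(\rho)\Big[&-2\pi i\,b_0(\phi)\xi
+\frac{\rho e^{2i\phi}}4\Big(b_1(\phi)
+\frac{b_2(\phi)e_1(x)}{\sqrt{1+\rho}}\Big)\bar\xi\\
&-\frac{\rho\,z\,\lambda'(z)[-i\xi]}
{2\pi\big(1+\rho\int_\phi^{2\pi}b_3\big)}\Big].
\end{align*}
Here $\zeta_0$ is smooth with values in $[0,1]$, equals $1$ for
$|\rho|\le1/k_0$, and vanishes for $|\rho|\ge1/(k_0-1)$. The function $f_0$
vanishes for $\phi$ near $0$ and $2\pi$, so it is smooth. Also,
$\|f_0\|\le2\pi+C_*/k_0$.

Let $\mathcal E(t,x)=\widetilde B(t,x)-f_0(x,v(t,x))$, and consider first
$\varepsilon_0=0$. For $t\ge2\pi k_0$, formula (5.2) gives
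$1/n(t)=\rho/(1+\rho\int_\phi^{2\pi}b_3)$, and therefore $\mathcal E=0$. For
$t\le2\pi k_0$, either $\zeta_0(\rho(t))=0$ or
$b_0(t)=b_1(t)=b_2(t)=0$, and therefore $\|\mathcal E\|\le C_*/k_0$.

For $\varepsilon_0>0$, the function $\mathcal E$ changes by smooth functions
of $(x,z_*,h)$ that vanish at $h=0$, one of them multiplied by $1/n(t)$. All
derivatives of $z_*$ are bounded. Consequently,
$$
\sup\|\mathcal E\|\le C_*/k_0+O(\varepsilon_0),
$$
and $\mathcal E$ and each of its derivatives are $O(e^{-ct^3})$ as
$t\to+\infty$. Fix $t_0$ with $R(t_0+4)<r_1$. For small $\varepsilon_0$ we
have $\mathcal E=0$ for $t\le t_0+4$, because $\lambda$ is constant and
$f_0=0$ in the disc $|z|\le r_1$.

\medskip
\textit{Step 5: the correction.} Let $\delta(\phi)=\delta_0/(1+\phi^2)$. By
Step~1, we can choose a positive $\delta_0<R(t_0+3)-R(t_0+2)$, independent of
$\varepsilon_0$, so that $(\phi,r)\mapsto re^{i\phi}$ maps the strip
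$$
\phi\ge t_0,\qquad|r-R(\phi)|\le\delta(\phi)
$$
injectively into the punctured unit disc.

For small $\varepsilon_0$, the function $\eta$ is small in $C^1$ on
$t\ge t_0-1$. The polar angle $\phi=t+\arg(1+\eta(t,x))$ of $v$ can then be
inverted as $t=\tau(x,\phi)$, $\phi\ge t_0$. The inverse is smooth, has
bounded derivatives of every positive order, and satisfies
$|\tau-\phi|\le1$. Moreover, for $t\ge t_0+1$,
$$
\big||v|-R(\phi)\big|\le C|\eta|\le\delta(\phi)/2 . \eqno(5.5)
$$
Let $\zeta\in C_0^\infty(-1,1)$ take values in $[0,1]$ and equal $1$ on
$[-1/2,1/2]$. Define
$$
f_1(x,re^{i\phi})=\zeta\Big(\frac{r-R(\phi)}{\delta(\phi)}\Big)\,
\mathcal E(\tau(x,\phi),x)
$$
on the image of the strip, and $f_1=0$ elsewhere. This expression vanishes
for $\phi\le t_0+3$, so $f_1$ is smooth off the unit circle. Each derivative
of the first factor grows at most polynomially in $\phi$, while the second
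factor decays superexponentially with all its derivatives. Hence $f_1$ is
smooth everywhere.

By (5.5), $f_1(x,v(t,x))=\mathcal E(t,x)$ for $t\ge t_0+1$. For $t\le t_0+1$
and small $\varepsilon_0$ both sides vanish, since $v$ then lies in the disc
$|z|\le R(t_0+2)$, where $f_1=0$.

\medskip
\textit{Step 6: conclusion.} Put $f=f_0+f_1$. By (5.4), $v$ solves (5.1). So
does $z_*$, which is independent of $x$. Taking $k_0$ large and then
$\varepsilon_0$ small, we get $\sup\|f\|\le2\pi+\varepsilon$ and $|v|\le2$.
Now multiply $f$ by $d$, and let $g$ be a smooth compactly supported function
equal to $d\,G(z)+z$ for $|z|\le2$. After the time change $t\mapsto d\cdot t$,
the functions $z_*$ and $v$ become bounded complete trajectories of a system
(1.1). This system is dissipative by Remark~5.1, so both trajectories lie in
its attractor. Their difference obeys the required estimate by Step~2.

Distinct solutions of a Lipschitz ODE approach each other at most
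exponentially, and a bi-Lipschitz conjugacy preserves this property. Hence
the final dynamics is not finite-dimensional. $\Box$
\medskip

For $m>2$ one can append to this system the uncoupled equations
$\partial_tu_l=d_l\partial_{xx}u_l-u_l$ with arbitrary $d_l>0$. The enlarged
system is dissipative, has the same bound on $f$, and has the same two
trajectories on its attractor. Together with Theorem~4.3, this proves
assertion (C) of the Introduction. It also gives the following
classification.

\medskip
\textbf{Theorem 5.5.} \textit{For a matrix $D={\rm diag}\{d_i\}$ with
$d_i>0$, the following assertions are equivalent}:

(i) \textit{the $d_i$ are pairwise distinct};

(ii) \textit{every dissipative system $(1.2)$ with diffusion matrix $D$ has
an inertial manifold};

(iii) \textit{every dissipative system $(1.1)$ with diffusion matrix $D$ has
finite-dimensional final dynamics.}
\medskip

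\textbf{Proof.} Theorem~4.2(i) shows that (i) implies (ii), and (ii) clearly
implies (iii). If two of the $d_i$ coincide, the enlarged system just
described violates (iii). $\Box$

\bigskip
\centerline{\large\bf 6. Remaining questions}
\medskip

Theorem~5.5 settles the problem for the class of all systems with a given
$D$. For an individual system, (M) is only shown to be sufficient. In the
example of Theorem~5.4 it fails as follows: along the limit cycle $|z|=1$,
the eigenvalues $e^{\pm i\pi b_0(\phi)}$ of the monodromy matrix sweep out
the whole unit circle. It would be natural to try to let $s$ depend on the
point of the attractor, which would call for a variable exponent $\gamma$ in
Lemma~2.1.

The convection matrix in Theorem~5.4 depends on $x$, as (1.1) permits,
whereas the eight-component example of [7] is spatially homogeneous. We have
not determined the least number of equations in the homogeneous case. We also
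leave open the borderline case $\sup\|f\|=2\pi d$, and we give no estimate
for the dimension of the manifold.

\bigskip
\centerline{\large\bf References}
\medskip

\noindent [1] M. Anikushin, ``Inertial manifolds and foliations for
asymptotically compact cocycles in Banach spaces'', arXiv:2012.03821.

\noindent [2] A. Eden, V. Kalantarov and S. Zelik, ``Counterexamples to
regularity of Ma\~n\'e projections in the theory of attractors'',
\textit{Russ. Math. Surv.}, \textbf{68}:2 (2013), 199--226.

\noindent [3] F. R. Gantmacher and M. G. Krein, \textit{Oscillation matrices
and kernels and small vibrations of mechanical systems}, AMS Chelsea,
Providence, 2002.

\noindent [4] D. Henry, \textit{Geometric theory of semilinear parabolic
equations}, Lect. Notes in Math., vol. \textbf{840}, Springer, 1981.

\noindent [5] D. A. Kamaev, ``Families of stable manifolds of invariant sets
of systems of parabolic equations'', \textit{Russ. Math. Surv.},
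\textbf{47}:5 (1992), 185--186.

\noindent [6] A. Kostianko and S. Zelik, ``Inertial manifolds for 1D
reaction-diffusion-advection systems. Part I: Dirichlet and Neumann boundary
conditions'', \textit{Comm. Pure Appl. Anal.}, \textbf{16}:6 (2017),
2357--2376.

\noindent [7] A. Kostianko and S. Zelik, ``Inertial manifolds for 1D
reaction-diffusion-advection systems. Part II: Periodic boundary
conditions'', \textit{Comm. Pure Appl. Anal.}, \textbf{17}:1 (2018),
285--317.

\noindent [8] I. Kukavica, ``Fourier parametrization of attractors for
dissipative equations in one space dimension'', \textit{J. Dyn. Differ.
Eq.}, \textbf{15}:2--3 (2003), 473--484.

\noindent [9] I. Kukavica, ``Inertial manifolds for second-order parabolic
equations in one space dimension'', arXiv:2611.39185 (2026).

\noindent [10] J. Mallet-Paret and G. R. Sell, ``Inertial manifolds for
reaction diffusion equations in higher space dimensions'', \textit{J. Amer.
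Math. Soc.}, \textbf{1}:4 (1988), 805--866.

\noindent [11] M. Miklav\v ci\v c, ``A sharp condition for existence of an
inertial manifold'', \textit{J. Dyn. Differ. Eq.}, \textbf{3}:3 (1991),
437--456.

\noindent [12] A. V. Romanov, ``Finite-dimensional limiting dynamics for
dissipative parabolic equations'', \textit{Sb. Mathematics}, \textbf{191}:3
(2000), 415--429.

\noindent [13] A. V. Romanov, ``Finite-dimensional dynamics on attractors of
non-linear parabolic equations'', \textit{Izv. Math.}, \textbf{65}:5 (2001),
977--1001.

\noindent [14] A. V. Romanov, ``Final dynamics of systems of nonlinear
parabolic equations on the circle'', \textit{AIMS Math.}, \textbf{6}:12
(2021), 13407--13422; statements are numbered as in arXiv:2011.01822.

\noindent [15] A. V. Romanov, ``Finite-dimensional reduction of systems of
nonlinear diffusion equations'', \textit{Math. Notes}, \textbf{113}:2 (2023),
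267--273.

\noindent [16] B. Schwarz, ``Totally positive differential systems'',
\textit{Pacific J. Math.}, \textbf{32}:1 (1970), 203--229.

\noindent [17] R. Temam, \textit{Infinite-dimensional dynamical systems in
mechanics and physics}, Appl. Math. Sci., vol. \textbf{68} (2nd ed.),
Springer, 1997.

\noindent [18] S. Zelik, ``Inertial manifolds and finite-dimensional
reduction for dissipative PDEs'', \textit{Proc. Roy. Soc. Edinburgh, Ser. A},
\textbf{144}:6 (2014), 1245--1327.

\end{document}
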